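\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\cng}{\operatorname{cng}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\wt}{\widetilde}

\title{Computing the width of a hyperbolic 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cutwidth, the congestion and the vertex congestion of a 3-manifold are the smallest values these parameters take on the dual graphs of its triangulations. We show that, for closed orientable hyperbolic 3-manifolds, all three invariants are computable.

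First, we solve a general gluing problem. Given a closed orientable 3-manifold $N$, a compact orientable surface $F\subset N$ and a closed orientable hyperbolic 3-manifold $\M$, one can decide whether cutting $N$ along $F$ and regluing by some homeomorphism produces a manifold with $\M$ as a connected summand. The surface may be disconnected and compressible, and it may have boundary.

Second, we reduce the question whether $\M$ has width at most $k$ to finitely many such problems. This gives triangulations of optimal width and, as a consequence, a triangulation whose treewidth is at most $2\tw(\M)+4$.
\end{abstract}

\noindent{\em Keywords and phrases}: computational 3-manifold topology, decidability, cutwidth, congestion, treewidth, layered triangulations, curve graph.

\section{Introduction}

Several invariants of 3-manifolds that are hard to compute in general become tractable on triangulations with a thin dual graph \cite{BD,BMS}. Here ``thin'' may refer to treewidth or to one of its relatives, such as cutwidth or congestion. Minimizing over all triangulations of a manifold $\M$ turns each of these parameters into a topological invariant, which measures how well such algorithms can be made to perform on $\M$.

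Much is known about the size of these invariants. Husz\'ar and Spreer \cite{HS} bound the cutwidth in terms of the Heegaard genus, classify the manifolds of treewidth one, and find the treewidth of many Seifert fibered spaces. For non-Haken manifolds the Heegaard genus also gives a lower bound \cite{HSW}, and for hyperbolic manifolds the volume gives an upper bound \cite{MP}.

These results leave a basic question open. Can the width of a given manifold be determined at all? An upper bound can be confirmed by searching through triangulations. However, a manifold has infinitely many triangulations of bounded width, and nothing tells us when an unsuccessful search may stop. In this article we answer the question for hyperbolic manifolds and three of the standard parameters, which are recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:width}
There is an algorithm that takes a triangulation of a closed orientable hyperbolic $3$-manifold $\M$ and computes its cutwidth $\cw(\M)$, its congestion $\cng(\M)$ and its vertex congestion $\vc(\M)$, each together with a triangulation attaining it.
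\end{theorem}

To the best of our knowledge, no algorithm was known for any of them. The vertex congestion of a graph is essentially the treewidth of its line graph \cite{HW}, and it governs the cost of contracting a tensor network on that graph \cite{MS}. It also approximates the treewidth.

\begin{cor}\label{cor:tw}
There is an algorithm that constructs, for every closed orientable hyperbolic $3$-manifold $\M$, a triangulation of treewidth at most $2\tw(\M)+4$.
\end{cor}

The difficulty behind Theorem~\ref{thm:width} is visible in the layered triangulations of \cite{JRlayered,HS}: an arbitrary surface homeomorphism can be inserted into a triangulation at no cost in width. We must therefore decide whether \emph{some} choice of gluing maps assembles given pieces into $\M$. For a compact orientable surface $F$ in a closed oriented 3-manifold $N$, let $\Mod(F)$ be the group of isotopy classes of orientation-preserving homeomorphisms that preserve each component of $F$ and fix $\partial F$ pointwise. For $\varphi\in\Mod(F)$, let $N(\varphi)$ be the result of cutting $N$ along $F$ and regluing by $\varphi$. In Sections~\ref{sec:templates}--\ref{sec:gluing} we prove the following.

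\begin{theorem}\label{thm:gluing}
There is an algorithm that takes a triangulated closed connected oriented $3$-manifold $N$, a compact orientable surface $F\subset N$ and a closed orientable hyperbolic $3$-manifold $\M$, and decides whether $\M$ is a connected summand of $N(\varphi)$ for some $\varphi\in\Mod(F)$.
\end{theorem}

We regard $\M$ as a summand of itself. Earlier algorithms treat particular gluings: Li computes the Heegaard genus of atoroidal manifolds \cite{Li11}, Matou\v{s}ek, Sedgwick, Tancer and Wagner decide embeddability in the 3-sphere \cite{MSTW}, and Schmalian decides whether one manifold is a Dehn filling of another \cite{Sch}. Theorem~\ref{thm:gluing} restricts the target, but allows any pieces and any surfaces. When $F$ is a Heegaard surface, it gives a new algorithm for the Heegaard genus of hyperbolic manifolds.

The proof is an induction on $F$. If a gluing map has small distance in the curve graph, it is a bounded product of maps supported on smaller surfaces (Section~\ref{sec:templates}). If all distances are large, incompressible surfaces of bounded genus avoid $F$, even in finite covers (Section~\ref{sec:avoid}). This is impossible in $\M$, because the surfaces of Kahn and Markovic \cite{KM} cross every essential loop and embed in a finite cover \cite{Agol} (Section~\ref{sec:gluing}). The avoidance statement is in the tradition of Hartshorn \cite{Har}, Bachman and Schleimer \cite{BS} and Li \cite{Li10}, and its counting argument is modelled on the average length estimates of \cite{JRS,MSTW}. Theorem~\ref{thm:width} is deduced in Section~\ref{sec:width}.

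\begin{remark}
We do not compute the treewidth exactly, and we do not treat non-hyperbolic targets; see Remark~\ref{rem:open}. We make no claim about running times.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs may have loops and multiple arcs, and arcs are counted with multiplicity. As in \cite{HS}, graphs have \emph{nodes} and \emph{arcs}, while triangulations have \emph{vertices} and \emph{edges}. We refer to \cite{HS} for the definition of the treewidth $\tw$.

\paragraph{Cutwidth.} The width of an ordering of the nodes of $G$ is the largest number of arcs leaving an initial segment. The \emph{cutwidth} $\cw(G)$ is the smallest width of an ordering.

\paragraph{Congestion.} A \emph{layout} of $G$ is a tree $H$ whose leaves are the nodes of $G$ and whose other nodes have degree three. Each arc of $G$ is routed along the path in $H$ between its ends. The \emph{load} of an arc or a node of $H$ is the number of routes containing it. The \emph{congestion} $\cng(G)$, also called carving-width, is the minimum over all layouts of the largest load of an arc. The \emph{vertex congestion} $\vc(G)$ is defined in the same way with loads of nodes \cite{Bie}.

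\subsection{Triangulations of 3-manifolds}

All 3-manifolds are compact and orientable. Triangulations are face gluings of tetrahedra, as in \cite{HS}. The width of a triangulation is that of its dual graph, and the width of a manifold is the minimum over its triangulations. From now on, $\M$ is closed, connected and hyperbolic.

We freely use the algorithms for prime decompositions, compressing discs and JSJ decompositions \cite{Mat}, and those for computing hyperbolic structures and for the homeomorphism problem \cite{Kup}. Finite covers of irreducible manifolds are irreducible \cite{MSY}.

\begin{lemma}\label{lem:crush}
Let $\tri$ triangulate a closed $3$-manifold having $\M$ as a summand. Then $\M$ has a $0$-efficient triangulation whose cutwidth, congestion and vertex congestion are at most those of $\tri$. Moreover, $\cng(\M)\geq4$ and $\vc(\M)\geq4$.
\end{lemma}

\begin{proof}
Repeatedly crushing normal spheres produces a 0-efficient triangulation of $\M$ \cite{JR0}. Crushing changes the dual graph by deletions and by replacing pairs of arcs $uv,vw$ with $uw$ \cite[Section 3]{MP}. None of these operations increases any of the three widths.

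If $\cng(\M)\leq3$ or $\vc(\M)\leq3$, we get a 0-efficient triangulation with a loop at every node of the dual graph. It has one vertex and no edge of degree one \cite[Section 5]{JR0}, so every tetrahedron forms a one-tetrahedron solid torus \cite[Section 4]{HS}. Each free face of such a solid torus contains all three of its edges. By connectivity, all edges lie in a single solid torus. Then $\pi_1(\M)$ is cyclic, a contradiction.
\end{proof}

\paragraph{Compression bodies.} A \emph{compression body} $C$ with outer boundary $F$ is obtained from $F\times[0,1]$ by attaching 2-handles along $F\times\{1\}$ and filling the resulting spheres with balls. Its \emph{vertical boundary} is $\partial F\times[0,1]$, and the remainder of $\partial C\setminus F$ is its \emph{inner boundary}. It is \emph{trivial} if it is a product. We only consider compression bodies in which no component of $\partial F$ bounds a disc.

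\subsection{Curve graphs}

A compact connected orientable surface $F$ is \emph{large} if it is a torus, or if $\chi(F)<0$ and $F$ is not a pair of pants. A \emph{curve} in $F$ is an essential non-peripheral simple closed curve. The \emph{curve graph} $\C(F)$ has the isotopy classes of curves as nodes, two of them being adjacent if their intersection number $i$ is as small as possible in $F$ (hence at most two). Its metric satisfies $d\leq i+1$, and it is $\delta$-hyperbolic for an absolute constant $\delta$ \cite{HPW}.

An essential arc in $F$ determines a curve, namely a non-peripheral boundary component of a neighborhood of the arc and $\partial F$. In this way a nonempty system of disjoint curves and essential arcs determines a set of uniformly bounded diameter in $\C(F)$. We write $\D(C)\subset\C(F)$ for the set of curves bounding discs in a compression body $C$.

Throughout, \emph{bounded} means bounded by a number computable from the data fixed in the statement at hand, and \emph{near} means at bounded distance. Finitely many absolute constants, such as $\delta$, are built into the algorithms. The next lemma is proved in Appendix~\ref{app:curves}.

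\begin{lemma}\label{lem:curves}
Let $F$ be large and let $\wt F\to F$ be a connected regular cover of degree at most $d$. There is a map $\pi\colon\C(\wt F)\to\C(F)$ for which the following hold, with constants computable from $d$ and $\chi(F)$.
\begin{enumerate}[(a)]
\item The map $\pi$ is coarsely Lipschitz, and $\pi(\wt c)$ is near $c$ for each component $\wt c$ of the preimage of a curve $c$. If a homeomorphism $\wt g\colon\wt F\to\wt F'$ of two such covers lies over $g\colon F\to F$, then $\pi'(\wt gx)$ is near $g\pi(x)$.
\item If $C$ is a nontrivial compression body with outer boundary $F$, then $\D(C)$ is quasi-convex. If the cover extends to a cover $\wt C\to C$, every point of $\pi(\D(\wt C))$ is near $\D(C)$.
\item Let $\tau$ be a free orientation-reversing involution of $F$. If $d(c,\tau c)\leq r$, then $c$ lies within a distance bounded in terms of $r$ of a curve $c'$ with $i(c',\tau c')=0$.
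\end{enumerate}
\end{lemma}

\section{Gluing templates}\label{sec:templates}

We call a pair $(N,F)$ as in Theorem~\ref{thm:gluing} a \emph{template}. The components of $F$ are its \emph{seams}, and the manifolds $N(\varphi)$ are its \emph{realizations}. A template is \emph{good} if $\M$ is a summand of a realization. Give a seam of genus $g$ with $b$ boundary components the value $3g+b$. A template becomes \emph{simpler} when seams are deleted, or are each replaced by finitely many seams of smaller value. This can only happen finitely often in succession.

In this section we first remove some degenerate configurations. We then measure each gluing map by a height, and show that a bounded height leads to simpler templates.

\subsection{Reduced templates}

Let $X$ be the complement of the interior of a product neighborhood $F\times[-1,1]$. It does not depend on $\varphi$. Each seam has two \emph{sides} in $\partial X$. An annular seam contributes a torus $T\subset\partial X$, and regluing it amounts to filling $T$ along $\mu+k\lambda$. Here $\mu$ is the meridian, $\lambda$ is the slope of the annulus, and $k\in\mathbb Z$.

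We apply the following rules, always using the first one that applies.
\begin{enumerate}[(R1)]
\item Delete seams that are discs or spheres. Replace each pair of pants by three annuli parallel to its boundary.
\item If $X$ is reducible, cut $N$ along spheres in $X$ and cap off, so that $X$ becomes irreducible. The template is good if and only if one of the resulting templates is.
\item If a boundary circle of a seam bounds a disc in $X$, add the disc to the seam. The realizations do not change.
\item If there are no seams, test whether $N\cong\M$. If all seams are annular and $X$ is Seifert fibered, the template is not good.
\end{enumerate}
Suppose none of these applies. Then each seam is annular or large, and the tori $T$ are incompressible in $X$.

\paragraph{Boxes.} Choose disjoint compression bodies $C^\pm\subset X$ on the sides of the large seams, and make them maximal. The \emph{box} of a large seam is the union of its product neighborhood and its two compression bodies. Let $K$ be the closure of the complement of all boxes and of the solid tori of the annular seams. Then $K$ is irreducible, and $\partial K$ consists of
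\begin{itemize}
\item the inner boundaries of the $C^\pm$, whose union $R$ is incompressible in $K$,
\item the annuli forming the vertical boundaries of the boxes, and
\item the tori $T$.
\end{itemize}
If $C^\pm$ is trivial, we identify the side with the corresponding component of $R$. No component of $R$ is a disc or a sphere. Each vertical annulus joins two \emph{different} components of $R$, one on either side of its box.

\begin{enumerate}[(R5)]
\item Delete a seam if it is parallel to another one in the following sense. For a large seam, $K$ contains a product $S\times[0,1]$ in which $S\times\{0\}$ is a side of the seam (up to collars of the boundary) and $S\times\{1\}\subset R$ lies on another box. For an annular seam, an annulus in $K$ joins its slope $\lambda$ to $R$, or to the slope $\lambda$ of another annular seam.
\end{enumerate}
This does not change the realizations. The gluing map can be pushed through the product, and a homeomorphism of an inner boundary that preserves components and fixes their boundaries extends over the compression body. So the map is absorbed by the other seam.

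A template to which no rule applies is \emph{reduced}. For such a template, let $DK$ be the double of $K$ along $R$. It is irreducible and its boundary consists of incompressible tori. A loop in $K$ is \emph{rigid} if it is freely homotopic in $DK$ into a hyperbolic JSJ piece, or to a regular fiber of a Seifert piece with hyperbolic base orbifold.

\begin{lemma}\label{lem:types}
In a reduced template, each side $S$ of a large seam has one of the following types, which can be found algorithmically.
\begin{itemize}
\item[(c)] Its compression body is nontrivial.
\item[(r)] It lies in $R$ and contains a rigid curve $\gamma$.
\item[(t)] Up to collars, it is the horizontal boundary of a twisted $I$-bundle in $K$. We write $\tau$ for the associated involution of $S$.
\item[(f)] Up to collars, a product in $K$ joins it to the opposite side of the same seam.
\end{itemize}
The $I$-bundles in (t) and (f) can be chosen pairwise disjoint.
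\end{lemma}

\begin{proof}
Choose the JSJ tori of $DK$ and the Seifert fibrations invariant under the reflection. This is the characteristic submanifold theory of the pair $(K,R)$ \cite{JS,Joh}. Let $S\subset R$ be a side with $\chi(S)<0$.

Suppose a JSJ torus meets $S$ in a non-peripheral curve $\gamma$. The reflection preserves exactly two slopes on this torus, $\gamma$ and another one, $\gamma'$. One of the adjacent pieces has no fibration with fiber $\gamma'$. It is not the twisted $I$-bundle over the Klein bottle, both of whose fiber slopes would be preserved. So it is hyperbolic, or it has a hyperbolic base and fiber $\gamma$. Thus $\gamma$ is rigid.

Otherwise $S$ lies in one piece, up to collars. If the piece is hyperbolic, we have type (r). If it is Seifert fibered, then $S$ is horizontal, and the half of the piece next to $S$ is an $I$-bundle. Similarly, a torus side contains a rigid curve unless its component of $K$ is an $I$-bundle.

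A twisted bundle gives type (t). By (R5), the other end of a product bundle lies on the opposite side of the same box. The inner boundary of a nontrivial compression body has no essential subsurface homeomorphic to the outer boundary, by Euler characteristic. So the other end is the entire opposite side, up to collars, and we have type (f). Distinct bundles lie in distinct pieces.
\end{proof}

\subsection{Heights}

Fix a reduced template and the choices in Lemma~\ref{lem:types}. To a side of type (c), (r) or (t) we assign the \emph{target}
\[
\D(C^\pm),\qquad \{\gamma\},\qquad\text{or}\qquad\{c: i(c,\tau c)=0\},
\]
respectively. Given $\varphi$, the \emph{height} of a large seam is the distance between its two targets, once the sides are identified by $\varphi$. If the sides have type (f), the product gives a homeomorphism $h$ between them, and the height is $\min_c d(c,h\varphi(c))$. The height of an annular seam is $|k|$.

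\begin{lemma}\label{lem:low}
Given a reduced template and a number $D$, one can construct finitely many simpler templates with the following properties. Each of their realizations is a realization of $(N,F)$. Each $N(\varphi)$ in which some seam has height at most $D$ is a realization of one of them.
\end{lemma}

\begin{proof}
For an annular seam, carry out each of the regluings with $|k|\leq D$ and delete the seam. Now consider a large seam $S$ of height at most $D$, with gluing map $\varphi_S$.

Each target consists of finitely many orbits, with computable representatives, under homeomorphisms of $X$ that are the identity on the rest of $\partial X$. For type (c), a disc is determined up to such a homeomorphism by whether it separates, and by how it distributes the genus and the inner boundary. For type (t), use homeomorphisms of $S/\tau$. For type (f), homeomorphisms of the product conjugate $h\varphi_S$ by an arbitrary element of $\Mod(S)$. Hence, without changing $N(\varphi)$, we may assume that $\varphi_S$ moves a fixed curve $c_0$ a bounded distance.

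The group $\Mod(S)$ has finitely many orbits of nodes and arcs in $\C(S)$. The stabilizer of a curve $c$ contains the image of $\Mod(S_c)$ with finite index, where $S_c$ is $S$ cut along $c$. Representatives of these orbits and cosets can be listed. Following a path from $c_0$ to $\varphi_S(c_0)$, we obtain
\[
\varphi_S=a_0x_1a_1\cdots x_ra_r,\qquad x_j\in\Mod(S_{c_j}),
\]
where $r$ is bounded and the $a_j$ and $c_j$ come from computable finite sets. For each such pattern, perform the regluings $a_j$ along parallel copies of $S$, and place the surfaces $S_{c_j}$ between them as new seams. The components of $S_{c_j}$ have smaller value than $S$.
\end{proof}

\section{Surfaces avoid high seams}\label{sec:avoid}

The aim of this section is the following statement.

\begin{prop}\label{prop:avoid}
Given a reduced template and numbers $d$ and $x$, one can compute $D$ such that the following hold whenever all seams have height greater than $D$ in $N(\varphi)$.
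\begin{enumerate}[(a)]
\item $N(\varphi)$ is irreducible.
\item Let $W\to N(\varphi)$ be a connected regular cover of degree at most $d$. Let $\Theta\subset W$ be an embedded, closed, connected, orientable, $\pi_1$-injective surface with $-x\leq\chi(\Theta)<0$. Then $\Theta$ can be isotoped off the preimage of $F$.
\end{enumerate}
\end{prop}

We have no bound on how often $\Theta$ meets $\partial F$. We will show, however, that the complexity of $\Theta$ \emph{per intersection point} is bounded, and this suffices for the two estimates below.

\subsection{Two estimates}

Let $\Sigma$ be a two-sided $\pi_1$-injective surface properly embedded in a 3-manifold. For a loop $\gamma$, let $\|\gamma\|_\Sigma$ be its translation length on the tree dual to $\Sigma$.

\begin{lemma}\label{lem:cross}
For each rigid loop $\gamma$ one can compute $\kappa$ with the following property. If $\Sigma$ is such a surface in a finite cover of $DK$, without sphere or disc components, then
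$\sum\|\wt\gamma\|_\Sigma\leq\kappa|\chi(\Sigma)|$,
where the sum is over the components $\wt\gamma$ of the preimage of $\gamma$.
\end{lemma}

\begin{proof}
Let $J$ be the piece that makes $\gamma$ rigid. Isotope $\Sigma$ to meet the lifted JSJ tori minimally, and let $\Sigma_J$ be its part over $J$, with boundary-parallel components ignored.

If $J$ is Seifert fibered, $\Sigma_J$ can be made vertical or horizontal in each lift of $J$. It then meets the preimage of a generic fiber in $e$ points, where $e$ is the total degree of its horizontal part over the base. A hyperbolic orbifold has Euler characteristic at most $-1/42$, so $e\leq42|\chi(\Sigma)|$.

If $J$ is hyperbolic, properly homotope $\Sigma_J\to J$ to a pleated surface $f$, of area at most $2\pi|\chi(\Sigma)|$. Fix an embedded solid torus $D^2\times S^1\subset J$ whose core represents $\gamma$, and compute a Lipschitz constant for its projection to $D^2$. By the area formula, some circle $\{z\}\times S^1$ meets $f$ transversely at most $\kappa|\chi(\Sigma)|$ times, with $\kappa$ computable. Each edge on the axis of $\wt\gamma$, modulo $\langle\wt\gamma\rangle$, gives a lift of $\Sigma_J$ having odd intersection with the closed lift of $\wt\gamma$ in $\mathbb H^3/\langle\wt\gamma\rangle$. This parity is unchanged by proper homotopy. So each such edge accounts for at least one of these intersection points.
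\end{proof}

Now let $Q$ be the union of two compression bodies $C^\pm$, possibly trivial, along a large surface $S$. It is swept out by \emph{levels} $S_t\cong S$. Let $P\subset Q$ be a properly embedded orientable surface that meets the vertical boundary in $2a$ spanning arcs and possibly some core circles. The \emph{area} of a component of $P$ is $-\chi$ plus half the number of spanning arcs in its boundary. Let $\area^+(P)$ be the sum of the positive areas.

\begin{lemma}\label{lem:sweep}
Suppose that $P$ has no torus component, that all arcs of $P\cap S_t$ are essential in $S_t$, and that $P\cap S_t$ contains an arc or a curve, for every generic $t$. Let $Y^\pm$ be $\D(C^\pm)$ if $C^\pm$ is nontrivial, and otherwise the system that $P$ induces on that end of $Q$. Then $d(Y^-,Y^+)$ is bounded in terms of $\chi(S)$ and $\area^+(P)/\max(1,a)$.
\end{lemma}

\begin{proof}
Make the height a Morse function on $P$, and let $\sigma_t$ be the system of arcs and curves in $P\cap S_t$. The systems on the two sides of a critical level are disjoint up to isotopy.

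Call a generic level \emph{low} if $\sigma_t$ is disjoint from a curve in $\D(C^-)$. If $C^-$ is trivial, call the levels before the first critical one low instead. Define \emph{high} symmetrically. The first levels are low and the last ones are high. Consider the first high level and the last low level not after it. Unless they are separated by at most two critical levels, in which case we are done, there is a product region $\Pi$ between them with no low or high level, each end of which is separated from them by one critical level. It suffices to bound the distance between the systems at the two ends of $\Pi$.

On a generic level of $\Pi$, a circle that is trivial in $P$ is trivial in the level. Otherwise an innermost counterexample would bound a disc in $C^-$ or $C^+$, making the level low or high.

Suppose $a>0$. Two level arcs in $\Pi$ that are parallel in $P$ are isotopic in $S$, because the rectangle between them can be homotoped into $\Pi$. The level arcs are disjoint in $P$, so they form at most $3\area^+(P)+2a$ parallel classes. Each class ends on two of the $2a$ spanning arcs. Hence some spanning arc meets at most $3\area^+(P)/a+2$ classes. The level arcs ending on it give a path across $\Pi$ that visits a bounded number of isotopy classes.

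Suppose $a=0$. Two level curves in $\Pi$ that are parallel in $P$ are isotopic in $S$, unless both are isotopic to curves of $P$ on the ends of $\Pi$. A level curve in an annulus component of $P$ is always isotopic to such a curve. The remaining components contain at most $3\area^+(P)$ parallel classes. So again the systems $\sigma_t$ involve a bounded number of isotopy classes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:avoid}}

We prove both parts together. For (a), let $W=N(\varphi)$ and let $\Theta$ range over all essential spheres. Since $X$ is irreducible, none of them misses $F$. For (b), we may assume by (a) that $W$ is irreducible, and we let $\Theta$ range over an isotopy class with no member missing the preimage of $F$. In both cases we must find a seam whose height is bounded in terms of the template, $d$ and $x$. Tildes denote preimages in $W$.

\paragraph{Step 1: Minimal position.} Thicken each vertical annulus of a box to a solid torus, with one half of its boundary facing the box and the other half facing $K$. These solid tori, those of the annular seams, and their lifts are called \emph{tubes}. Arrange that $\Theta$ meets the tubes in meridian discs, called \emph{punctures}, each crossing every vertical annulus on its tube in one spanning arc. Let $p$ be their number.

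Remove the punctures and cut the rest of $\Theta$ along $\wt R$ into \emph{pieces}. Define the area of a piece as before. The areas add up to $p-\chi(\Theta)$. No piece has exactly one spanning arc, since a vertical annulus joins different components of $R$. So, unless $\Theta$ is a single piece, a piece of negative area is a disc bounded by a circle in $\wt R$. We call such a disc a \emph{cap}. Put $P=\Theta\cap\wt K$, and choose $\Theta$ to minimize lexicographically
\[
\bigl(\,p,\ \ \#\text{caps},\ \ \area^+(P),\ \ \#\text{circles of }\Theta\cap\wt R\,\bigr).
\]

(i) \emph{All arcs of $\Theta$ in $\wt R$ and in the levels of the boxes are essential there.} Otherwise we could isotope a tube across an outermost disc and remove two punctures.

(ii) \emph{No circle of $\Theta\cap\wt R$ is trivial in $\wt R$, and $P$ is incompressible.} Otherwise there is an innermost disc in $\wt R$, or a compressing disc for $P$. Its boundary bounds a disc $E\subset\Theta$ such that swapping the two discs gives another admissible surface. The disc $E$ contains a puncture or a cap. The swap creates at most one cap and does not increase $\area^+(P)$, and if $E$ has no puncture it removes a circle. This contradicts minimality.

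(iii) \emph{$P$ has no boundary compression toward $\wt R$.} Isotoping across one adds a band to the pieces in a box, which does not increase the number of caps there. It lowers $\area^+(P)$, unless the affected piece of $P$ is an annulus parallel into $\wt R$. In that case, pushing an innermost such annulus across $\wt R$ removes two circles and does not increase the other entries.

By (ii) and (iii), the double $DP$ is incompressible, hence $\pi_1$-injective, in the double of $\wt K$. It has no spheres or discs, and $|\chi(DP)|=2\area^+(P)$. No component is a boundary-parallel annulus, by (i) and because $\Theta$ is not an inessential sphere. So, in the universal cover, a lift of $DP$ meets a lift of a component of $\wt R$ or $\wt T$ in at most one line. Therefore $\|\wt\gamma\|_{DP}=i(\wt\gamma,\partial P)$ for loops $\wt\gamma$ in these surfaces. Lemma~\ref{lem:cross} now gives, for each rigid $\gamma$ in $R$ or in a torus $T$,
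\begin{equation}\label{eq:cross}
\sum i(\wt\gamma,\partial P)\leq2\kappa\,\area^+(P).
\end{equation}

\paragraph{Step 2: Chambers.} Since $P$ is essential, we may isotope it to meet each lifted $I$-bundle of Lemma~\ref{lem:types} in vertical and horizontal surfaces \cite[\S5]{Joh}. The horizontal ones do not meet the boxes, and we disregard them. A \emph{chamber} is a component of the union of the lifted boxes and these $I$-bundles. If a chamber contains a twisted bundle, we study it in the double cover that untwists its twisted bundles.

A chamber is then of one of two kinds.
\begin{itemize}
\item A \emph{linear} chamber is a union of two compression bodies, and contains one or two boxes. Each of its two ends has an \emph{end set}. This is the disc set if the compression body is nontrivial. Otherwise the end covers a side of type (r), and the end set is a component of the preimage of $\gamma$.
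\item A \emph{circular} chamber is a surface bundle over the circle with at most $2d$ boxes, all products. It arises from a seam of type (t,t) or (f,f).
\end{itemize}
By verticality, $\Theta$ has the same number of arcs on all levels of a chamber. Call a linear chamber \emph{short} if its end sets are near each other. Call a circular chamber short if its monodromy moves some curve a bounded distance.

Caps lie in boxes with a side of type (c). Such a box is either of type (c,r), or it lies in a linear chamber with two nontrivial compression bodies. Suppose that $\Theta$ meets a chamber of the second kind in a component that is a disc bounded by a circle, in $\wt R$ or in the vertical boundary. This circle does not compress in either compression body alone. So every generic level meets the disc in an essential circle. An innermost one bounds a disc on one side, and is therefore non-peripheral. Lemma~\ref{lem:sweep}, applied to the disc, shows that the chamber is short, and we go to Step 4.

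We may thus assume that there is no such disc. The area of a component of $\Theta$ in a chamber is the sum of the areas of its pieces in the boxes. So, after grouping pieces in this way, the only negative areas come from caps in boxes of type (c,r), or from $\Theta$ being a sphere inside one chamber.

\paragraph{Step 3: The heaviest seam.} The \emph{weight} of a lifted seam is the number of punctures in its tubes, plus the number of caps in its box if it has type (c,r). Let $n$ be the largest weight, and $m$ the number of seams of the template. The total weight is at most $dmn$. Hence
\begin{equation}\label{eq:area}
\area^+(P)\leq x+dmn,
\end{equation}
and twice this number bounds $\area^+$ of the part of $\Theta$ in any chamber.

Suppose $n=0$. Then there are no punctures and all areas are bounded. If in every chamber some level contains no curve of $\Theta$, move all lifted seams of the chamber next to that level. Shrink them to avoid peripheral circles, and remove trivial circles by disc swaps. Then $\Theta$ misses $\wt F$, contrary to assumption. So in some chamber all generic levels contain curves of $\Theta$. By Lemma~\ref{lem:sweep} and \eqref{eq:cross}, this chamber is short.

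Suppose $n>0$, and take a lifted seam of weight $n$. If it is annular, go to Step 5. Otherwise there are two cases.
\begin{itemize}
\item At least $n/2$ of the weight comes from caps. Their boundaries lie on the side of type (r) and belong to the disc set of the other side. By \eqref{eq:cross} and \eqref{eq:area}, one of them meets $\wt\gamma$ a bounded number of times. So the chamber is short.
\item At least $n/2$ of the weight comes from punctures. Then each level of the chamber carries at least $n/4$ arcs. On an end of type (r), one of them meets $\wt\gamma$ a bounded number of times, by \eqref{eq:cross} and \eqref{eq:area}. Apply Lemma~\ref{lem:sweep} to the chamber if it is linear, and to each of its boxes if it is circular. Again the chamber is short.
\end{itemize}

\paragraph{Step 4: A short chamber gives a bounded height.} Let $S$ be the seam below the chamber, with its sides identified by $\varphi$. We use Lemma~\ref{lem:curves}.

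Let the chamber be linear, and let $y\in\C(S)$ be the image under $\pi$ of a curve near both end sets. If no side of $S$ has type (t), then $y$ is near both targets. If one side has type (t), let $Y$ be the target of the other side. The two ends of the chamber both cover that other side, and the product structure identifies them by a lift of $\tau$. So $y$ and $\tau y$ are both near $Y$, which is quasi-convex. A midpoint $z$ of a geodesic from $y$ to $\tau y$ is then near $Y$ and near $\tau z$. By Lemma~\ref{lem:curves}(c), it is near the other target too.

Let the chamber be circular. Its monodromy covers a positive power of $g=h\varphi$ or of $g=\tau^+\tau^-$, where $\tau^\pm$ are the involutions of the two sides. So the stable translation length of $g$ on $\C(S)$ is bounded. By \cite[Theorem 1.4]{BF}, a finite set of isometries of a $\delta$-hyperbolic geodesic space moves some point by at most $\ell+O(\delta)$, where $\ell$ is the largest stable translation length of a product of at most two of them. Apply this to $\{h\varphi\}$ or to $\{\tau^+,\tau^-\}$. In the first case the height is bounded by definition. In the second it is bounded by Lemma~\ref{lem:curves}(c).

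\paragraph{Step 5: Annular seams.} Suppose the heaviest seam lies over a torus $T$ filled along $\mu+k\lambda$. Then $\partial P$ contains $n$ lifts of this slope. By \eqref{eq:cross} and \eqref{eq:area}, $i(\gamma,\mu+k\lambda)$ is bounded for any fixed rigid slope $\gamma$ on $T$. This bounds $|k|$ if $\gamma\neq\lambda$.

Let $J$ be the piece of $DK$ containing $T$. If $J$ is hyperbolic, take $\gamma=\mu$. Otherwise $J$ has a hyperbolic base, by (R4) and (R5), and we take its fiber $f$. It remains to treat the case $f=\lambda$.

The surface $R$ cannot be horizontal in $J$, as it misses $T$. By (R5), it has no vertical part in $J$ or in $\partial J$. So $J\subset K$, and each other boundary torus $T_j$ of $J$ is of one of two kinds.
\begin{itemize}
\item It belongs to an annular seam, and $\lambda_j\neq f$ by (R5).
\item It is a JSJ torus. It then carries a rigid slope other than $f$. Indeed, if the neighboring piece is hyperbolic, any slope will do. If it has a hyperbolic base, take its fiber. If it is the twisted $I$-bundle over the Klein bottle, take the image of $f$ under the involution.
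\end{itemize}
Isotope $DP$ to meet the lifted JSJ tori minimally, and consider it in the lift of $J$ next to the heaviest seam. There it is horizontal, of some degree $e\geq n$ over the base of $J$. We may assume that the base is orientable, by passing to the double cover otherwise; this only repeats the term $k$ below.

Fix section slopes $s_j$ on the $T_j$, and use $\mu$ on $T$. The boundary of the horizontal surface projects to the classes $e(\mu+kf)$ on $T$ and $es_j+b_jf$ on $T_j$. Their sum vanishes in $H_1(J;\mathbb Q)$, so $k+\sum_jb_j/e$ is a constant determined by $J$ and the sections.

On a torus of the first kind, $b_j/e$ is the slope of $\mu_j+k_j\lambda_j$ in the basis $s_j,f$. This is bounded independently of $k_j$, because $\lambda_j\neq f$. On a torus of the second kind, the total intersection number of $DP$ with the preimage of a homology class is a seminorm. By Lemma~\ref{lem:cross} and \eqref{eq:area}, it is at most a bounded multiple of $n$ on two independent slopes, hence also on $s_j$. So $|b_j|/e$ is bounded here too. Therefore $|k|$ is bounded. \qed

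\section{The gluing problem}\label{sec:gluing}

To prove Theorem~\ref{thm:gluing}, we need enough surfaces to apply Proposition~\ref{prop:avoid} to. Call a finite family of embedded, closed, connected, orientable, $\pi_1$-injective surfaces in a 3-manifold \emph{filling} if every loop that can be homotoped off each of them is null-homotopic. The surfaces may intersect one another.

\begin{lemma}\label{lem:fill}
One can construct a finite regular cover $W\to\M$ and a filling family in $W$.
\end{lemma}

\begin{proof}
Any two points at infinity of $\mathbb H^3$ are separated by the limit circle of a closed quasi-Fuchsian surface subgroup of $\pi_1(\M)$ \cite{KM,BW}. The set of geodesics meeting a compact fundamental domain is compact. So finitely many such subgroups and their conjugates separate the ends of every geodesic. These subgroups are separable \cite{Agol}, so the surfaces embed in finite covers. Take a common regular cover $W$, all components of the preimages of the surfaces, and their deck translates. This family is filling. The groups of the complementary components of each member are quasi-convex, since the surface groups are.

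To find such a family, we search through covers and families in parallel. There is a procedure that halts exactly on quasi-convex subgroups of a hyperbolic group. For two such subgroups, one can compute the infinite intersections of their conjugates, of which there are finitely many up to conjugacy \cite{KMW}. Apply this successively to the groups of the complementary components of the first surface, the second surface, and so on. The family is filling if and only if no infinite intersection remains at the end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Compute $W$ and $\Theta_1,\dots,\Theta_r$ as in Lemma~\ref{lem:fill}. Let $d$ be the degree of the cover and let $x=\max|\chi(\Theta_j)|$. Apply (R1)--(R5). For a reduced template, compute $D$ from Proposition~\ref{prop:avoid} and replace the template by the list in Lemma~\ref{lem:low}. Continue recursively. Every branching is finite. Every step either gives an answer, or gives simpler templates, or is an application of (R2), which never occurs twice in a row. So the procedure terminates.

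For correctness, we must show that $\M$ is not a summand of $N(\varphi)$ if the template is reduced and all heights exceed $D$. Suppose it is. By Proposition~\ref{prop:avoid}, $N(\varphi)\cong\M$, and each $\Theta_j$ can be isotoped into the preimage $\wt X\subset W$ of $X$.

Put $U_0=W$. Given $U_{j-1}$, compress $\Theta_j\cap U_{j-1}$ as far as possible inside $U_{j-1}\cap\wt X$. Call the result $P_j$, and cut $U_{j-1}$ along it to get $U_j$. By induction and the loop theorem, $P_j$ and $U_j\cap\wt X$ are $\pi_1$-injective in $\wt X$.

Every loop in $P_j$ is homotopic within $P_j$ to a loop in $\Theta_j$. If it is null-homotopic in $W$, it is so in $\Theta_j$, hence in $\wt X$, hence in $P_j$. Thus $P_j$, and by induction $U_j$, is $\pi_1$-injective in $W$.

The surface $\Theta_j\cap U_{j-1}$ is recovered from $P_j$ by tubing along arcs, so every loop in $U_j$ can be homotoped off $\Theta_j$. Since the family is filling, every component of $U_r$ is simply connected.

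Let $U$ be a component containing a lifted seam. Its boundary consists of spheres in $\wt X$. As $\wt X$ is irreducible, each of them bounds a ball in $\wt X$. Such a ball does not contain the seam, so it lies outside $U$. Then $W$ is $U$ with balls attached, and is simply connected. This is a contradiction.
\end{proof}

\section{The width of a hyperbolic 3-manifold}\label{sec:width}

In this section we prove Theorem~\ref{thm:width} and Corollary~\ref{cor:tw}. We first turn a triangulation of small width into a template, all of whose realizations have small width. We then show that templates of bounded size suffice.

\subsection{Cuts and layerings}

Let $\tri$ triangulate a closed oriented manifold $N$, and let $\A$ be a set of tetrahedra, with $c$ arcs of the dual graph leaving it. Perform only the face gluings within $\A$. The $c$ free triangles form a closed triangulated surface $\partial\A$.

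Truncating the vertices gives a compact 3-manifold. After shrinking it slightly, we can embed it in $N$. It meets the boundary spheres of small balls around the vertices in planar surfaces. Capping their boundary circles with disjoint discs inside the balls gives a separating surface $S_\A\cong\partial\A$ in $N$. For sets that are nested or disjoint, these surfaces can be chosen disjoint.

The \emph{type} of $\A$ is the oriented triangulated surface $\partial\A$, together with the partition of its vertices according to these planar surfaces. There are finitely many types for each $c$. Suppose we replace $\A$ by a complex $\A'$ of the same type. Each planar surface is exchanged for one with the same boundary circles, so all vertex links remain spheres. The result triangulates the manifold obtained by exchanging the side of $S_\A$ containing $\A$ for the corresponding side of $S_{\A'}$.

Any element of $\Mod(S_\A)$ can be isotoped to fix the vertices. It is then realized by a sequence of flips of $\partial\A$ \cite{Hat}. Layering one tetrahedron for each flip, as in \cite{JRlayered,HS}, gives a complex of the same type, and so triangulates the reglued manifold.

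\paragraph{Schemes.} Fix $w\in\{\cw,\cng,\vc\}$ and an integer $k$, with $k\geq4$ unless $w=\cw$. A \emph{scheme} is a triangulation of a closed connected oriented manifold with an ordering or a layout of $w$-width at most $k$. The \emph{cuts} of an ordering are its proper nonempty initial segments. For a layout, choose a leaf as the root; the cuts are the sets of tetrahedra below the arcs of the tree. A cut is \emph{tight} if $w=\vc$ and more than $k-2$ arcs leave it. Otherwise it is \emph{flexible}. The template of the scheme has as seams the components of the surfaces $S_\A$, for all flexible cuts $\A$.

\begin{lemma}\label{lem:layer}
Every realization of the template of a scheme has $w$-width at most $k$.
\end{lemma}

\begin{proof}
Work upward through the flexible cuts, layering tetrahedra as above. Insert the new tetrahedra, in order, at the corresponding place of the ordering, or as leaves along the corresponding arc of the layout. If $c$ arcs leave the cut, then $c$ arcs leave each intermediate cut. In a layout, the new leaves and their arcs have load $4$, and the new inner nodes have load $c+2$. All other loads are unchanged.
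\end{proof}

\subsection{Bounding the size of a scheme}

The next lemma plays the role of a pumping lemma. A \emph{splitting} of $\M$ is a decomposition $\M=V\cup V'$ into two submanifolds, possibly disconnected, meeting along their common boundary $S$. We number the components of $S$.

\begin{lemma}\label{lem:exchange}
Given $c$, one can compute $\nu$ with the following property. The splittings of $\M$ whose surfaces have at most $c$ components and total genus at most $c$ fall into at most $\nu$ classes. For any two splittings in one class, there is a homeomorphism $\psi\colon S_1\to S_2$, preserving orientations and numbering, such that $V_1\cup_\psi V_2'\cong\M$.
\end{lemma}

\begin{proof}
Compress $S$, along discs in either side, until all components are incompressible or spheres. This takes at most $2c$ steps. Number the components at each stage. For each step, record the side of the disc and the numbers of the components involved before and after. Record also the isotopy class of the final numbered splitting.

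Up to isotopy, $\M$ contains finitely many incompressible surfaces of bounded Euler characteristic, and their number has a computable bound (\cite[Chapter 6]{Mat}, see also \cite{LT}). The spheres bound balls that miss the incompressible components. So the number of records has a computable bound. Let the classes consist of the splittings with the same record.

For the final splittings, an ambient isotopy provides $\psi$. We undo the compressions one at a time. Suppose the last discs lie on the $V$-side, and use bars for the compressed splittings. Then $V_1$ is $\overline V_1$ with a 1-handle attached along two discs, and $V_2'$ is $\overline V_2'$ with a tunnel between two discs removed. The two pairs of discs lie on equally numbered components. So a homeomorphism $\overline\psi$ that works for the compressed splittings can be isotoped to match them. Fitting the 1-handle into the tunnel extends it to $\psi$, with
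$V_1\cup_\psi V_2'\cong\overline V_1\cup_{\overline\psi}\overline V_2'\cong\M$.
The other side is symmetric.
\end{proof}

\begin{prop}\label{prop:size}
One can compute $B=B(\M,k)$ such that, if $w(\M)\leq k$, then $\M$ is a realization of the template of a scheme with at most $B$ tetrahedra.
\end{prop}

\begin{proof}
A triangulation of $\M$ of width at most $k$ gives a scheme realizing $\M$. Among all such schemes, choose one with the fewest tetrahedra and then with the fewest tight cuts. Fix $\varphi$ with $N(\varphi)\cong\M$. Each flexible cut gives a splitting of $N(\varphi)$ whose surface is made of at most $k$ triangles.

Suppose that flexible cuts $\A_1\subsetneq\A_2$ have the same type, and that their splittings, numbered accordingly, lie in the same class of Lemma~\ref{lem:exchange}. Replace $\A_2$ by $\A_1$, keeping the ordering or layout within $\A_1$ and outside $\A_2$. The result is a scheme with fewer tetrahedra. It realizes $\M$: use $\psi$ on the common seam, and the old gluing maps on the others. This contradicts minimality. Hence chains of flexible cuts have bounded length. This completes the proof for $\cw$ and $\cng$.

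For $\vc$, consider a descending path in the layout consisting of tight arcs. Loads of arcs are even, as the dual graph is 4-regular. So all arcs of the path have the same load $c\in\{k-1,k\}$. If a side branch leaves the path along an arc of load $c'$, the branching node has load $c+c'/2\leq k$. Hence $c=k-1$ and $c'=2$. One of the two arcs leaving the side branch is routed upward, and the other downward.

If there are more than $c$ side branches, not all of the upward arcs can cross the top of the path. So some arc joins two side branches. Move the lower branch up and merge it with the upper one at a new node, which has load $3$. The loads along the path do not change, every flexible cut survives, and there is one tight cut fewer. This again contradicts minimality. So the layout has bounded depth, and hence a bounded number of leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
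To decide whether $w(\M)\leq k$, list all schemes with at most $B$ tetrahedra, and apply Theorem~\ref{thm:gluing} to their templates. If $w(\M)\leq k$, one of them is good by Proposition~\ref{prop:size}. Conversely, if one is good, then $\M$ is a summand of a manifold of width at most $k$ by Lemma~\ref{lem:layer}, and $w(\M)\leq k$ by Lemma~\ref{lem:crush}. That lemma also disposes of the excluded values $k<4$.

Increasing $k$ until the answer is positive gives $w(\M)$. Finally, search through the triangulations of $\M$ until one of this width appears.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
We return a triangulation of minimum vertex congestion. It suffices to check that $\tw(G)\leq\vc(G)\leq2\tw(G)+4$ for every connected 4-regular graph $G$ with more than one node (cf.\ \cite{Bie,HW}).

For the first inequality, orient the arcs of $G$ and take a layout. Put into the bag at each node of the tree the tails of all arcs routed through it, and add each node of $G$ to the bag at its own leaf. This is a tree decomposition with bags of size at most one more than the load.

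For the second, take a tree decomposition of width $k$ on a tree of maximum degree three, in which each arc $e$ of $G$ has its own leaf $x_e$ containing its ends. For a node $v$ of $G$, consider the subtree spanned by the at most four leaves $x_e$ with $v\in e$. All its bags contain $v$. Attach $v$ as a new leaf to an arc of this subtree having at most two of these leaves on either side. Route each arc $e$ via $x_e$. Then $v$ contributes at most $4$ at its point of attachment and at most $2$ at the other nodes of the subtree. After pruning the tree, we have a layout with loads at most $2k+4$.
\end{proof}

\begin{remark}\label{rem:open}
Two obstacles prevent us from computing $\tw(\M)$ exactly. Rule (R2) discards summands, and Proposition~\ref{prop:avoid} cannot tell whether a discarded template realizes the 3-sphere. This is why Theorem~\ref{thm:gluing} speaks of summands. We compensate with Lemma~\ref{lem:crush}, but the graph operations in its proof can increase treewidth \cite[Section 3]{MP}. The exact computation of treewidth, and the extension of our results to non-hyperbolic manifolds, remain open here.
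\end{remark}

\appendix

\section{Curves, discs and covers}\label{app:curves}

We prove Lemma~\ref{lem:curves}. The surgery arguments are in the style of \cite{MM,HPW,PS}, and the projection $\pi$ is the one studied by Tang \cite{Tang}. We include the proofs because we need computable constants and surfaces with boundary.

\paragraph{Part (a).} Lifting curves is a quasi-isometric embedding $\C(F)\to\C(\wt F)$ \cite{RS}. Aougab, Patel and Taylor \cite{APT} give explicit constants, polynomial in $d$ and $|\chi(F)|$, when $3g+b>4$. If $F$ is a one-holed torus or a four-holed sphere, fix once and for all a cover $F'\to F$ with $3g+b>4$. Apply \cite{RS} to this single cover, and \cite{APT} to a common cover of $F'$ and $\wt F$, viewed over $F'$. For the torus, every curve in $\wt F$ is a lift, and intersection numbers change by a factor of at most $d$.

So in all cases the lifted curves form a quasi-convex set, with computable constants. Let $\pi(x)$ be a curve having a lift closest to $x$. Then (a) follows from the standard properties of closest point projections in hyperbolic spaces.

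\paragraph{Curves made from two arcs.} Give the interior of $F$ a complete metric of constant curvature and finite area, and realize curves as geodesics. Let $b$ and $u$ be subarcs of two curves, meeting in at most three points. A \emph{$(b,u)$-curve} is a curve represented by a closed path in the graph $b\cup u$ that uses each edge at most twice.

If $b$ and $u$ cross three times, a $(b,u)$-curve exists. Indeed, each of the two subarcs of $u$ between consecutive crossings closes up along $b$ to a simple loop. These loops are not contractible, since geodesics form no bigons. If one is non-peripheral, we are done. Otherwise a neighborhood of their union is a pair of pants. It does not lie in a punctured disc. For then, in the upper half-plane with the cusp group generated by $z\mapsto z+1$, a lift of $u$ would cross both a lift of $b$ and its translate by $2$, whereas lifts of simple closed geodesics have Euclidean diameter less than $1$. So the third boundary circle of the pair of pants cuts off a twice-punctured disc, and is a curve.

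\paragraph{Part (c).} We claim that if $b\subset x$, $u\subset y$ and $d(x,y)\leq r$, then every $(b,u)$-curve $z$ is within distance $O(r+1)$ of $x$. For $r\leq1$, the number $i(z,x)$ is bounded. Otherwise let $y'$ be a neighbor of $y$ closer to $x$. If $y'$ crosses $b$ at most twice, then $i(z,y')$ is bounded. If not, take a subarc $u'\subset y'$ crossing $b$ exactly three times, and a $(b,u')$-curve $z'$. The graph $b\cup u\cup u'$ has boundedly many edges, so $i(z,z')$ is bounded. The claim follows by induction.

Now choose the metric $\tau$-invariant, and suppose $c$ crosses $\tau c$. The image of $c$ in $F/\tau$ contains a simple subloop. It lifts to an arc $b\subset c$ such that $b\cup\tau b$ is a simple $\tau$-invariant loop. This loop is not contractible. It is not peripheral, because $\tau$ preserves no boundary circle. So it is a $(b,\tau b)$-curve, and the claim applies.

\paragraph{Part (b).} For a multicurve $c$ with at most $q$ components, let $\rho(c)\in\D(C)$ minimize the intersection number with $c$. We show that $m=\rho(c)$ and $m'=\rho(c')$ are near each other, in terms of $q$, whenever each component of $c$ meets each component of $c'$ at most twice. Assume that $m$ and $m'$ cross, and put $I=i(m,c)$.

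An outermost arc of intersection in the disc bounded by $m'$ gives a subarc $b\subset m'$ that meets $m$ only in its endpoints. Surgery of $m$ along $b$ gives two elements of $\D(C)$. By minimality, $2I\leq I+2|b\cap c|$, so $|b\cap c|\geq I/2$.

If $I\geq6q$, some component of $c$ crosses $b$ at least $I/2q\geq3$ times. By averaging, it has a subarc $u$ that crosses $b$ three times and $m$ at most $4q$ times. Let $z$ be a $(b,u)$-curve. If $I<6q$, let $z$ be a component of $c$. In either case $i(z,m)$ is bounded. Define $b'\subset m$, $u'\subset c'$ and $z'$ symmetrically.

The sets $b\cap b'$, $b\cap u'$, $u\cap b'$ and $u\cap u'$ have bounded size, after a small perturbation if $u$ and $u'$ overlap. The same holds with a component of $c$ in place of $b\cup u$ when $I<6q$, and symmetrically for $c'$. So $i(z,z')$ is bounded, and $m$ is near $m'$.

Thus $\rho$ is a coarsely Lipschitz retraction of $\C(F)$ onto $\D(C)$. It turns a geodesic between two points of $\D(C)$ into a coarse path in $\D(C)$ of proportional length. So shortest coarse paths in $\D(C)$ are quasi-geodesics, and $\D(C)$ is quasi-convex by the Morse lemma. The same applies to $\wt C$.

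Next, let $\wt c$ be the full preimage of a curve $c$. We show that $\rho(\wt c)$ can be chosen to be a lift of an element of $\D(C)$. Choose $m\in\D(\wt C)$ to minimize the pair $(i(m,\wt c),\text{length})$ lexicographically, and suppose it crosses a deck translate $gm$. Two outermost arcs give two subarcs of $gm$ with disjoint interiors, each meeting $m$ only in its endpoints. One of them, $b$, contributes at most half of the pair for $gm$. One of the two subarcs of $m$ with the same endpoints contributes at most half of the pair for $m$. Its union with $b$ is in $\D(\wt C)$, and has a smaller pair after straightening, a contradiction. So $m$ covers a simple curve. That curve bounds a disc in $C$, by Dehn's lemma and because $\pi_1(C)$ is torsion-free.

Finally, let $x\in\D(\wt C)$ and $c=\pi(x)$. A geodesic from $x$ to a lift of an element of $\D(C)$ passes near $\wt c$, since $\pi$ is a closest point projection. It stays near $\D(\wt C)$ by quasi-convexity. So $\wt c$ is near $\D(\wt C)$, and hence near $\rho(\wt c)$. The latter is a lift of an element of $\D(C)$, and by (a) this element is near $c$. \qed

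\end{document}
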